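\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\allowdisplaybreaks

\title{The Capacity of Private Information Delivery\\ with Any Number of Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information delivery (PID), $N$ servers each store $M$ of $K$ messages and send one message to a user, who must not learn its index. Sun bounded the optimal download cost $1/C$ between $K/M$ and $\lceil K/M\rceil$, and left the capacity $C$ open for intermediate values of $N$. We express $C$ as a finite optimization for all $K,M,N$, and then show that its value is governed by rational approximation of $M/K$. Call $\min(b,a-b)$ the height of a reduced fraction $b/a$, and let $n=N-\lfloor K/\min(M,K-M)\rfloor$. For large $n$, uniformly in $K$ and $M$, the capacity lies between the best lower approximations of $M/K$ of heights at most $Q_-$ and $Q_+$, where both $Q_-$ and $Q_+$ are $(n/4)^{n/2}e^{O(\sqrt n)}$. If $M/K$ is bounded away from $0$ and $1$, the converse is attained with only $O(\log^3 n)$ more servers. The worst-case value of $1/C-K/M$ over all $K,M$ is the reciprocal of the largest determinant of a binary matrix of order $n$, up to a shift of $O(\log^3 n)$ in the order.
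\end{abstract}

\section{Introduction}
Suppose that $K$ records are replicated over $N$ servers, each with room for $M$ of them. One record is to be released, and the recipient should learn its content but not which record it is. This is the private information delivery (PID) problem of Sun \cite{Sun}. Its capacity $C$ is the largest possible ratio of the record size to the total communication.

For $N\ge\lceil K/M\rceil$, the main theorem of \cite{Sun} is
\begin{equation}\label{eq:sun}
1/\lceil K/M\rceil\le C\le M/K .
\end{equation}
It is also shown there that the lower bound is tight for $N=\lceil K/M\rceil$, and that the upper bound is tight for
\begin{equation}\label{eq:sunN}
N\ge \frac{K}{\gcd(K,M)}-\Big(\frac{M}{\gcd(K,M)}-1\Big)\Big(\Big\lfloor\frac KM\Big\rfloor-1\Big).
\end{equation}
Between these values, \cite{Sun} gives a scheme, proves it optimal for $(K,M)=(7,3)$ and $(5,4)$, and notes that no setting was known in which it is suboptimal. Vaidya and Rajan \cite{VR} later obtained higher rates in a different model, with coded storage. We keep the replicated model and study the open regime.

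A small example shows what is missing. For $K=5$, $M=3$, $N=4$, the best rate in \cite{Sun} is $1/2$. Consider instead the following assignment.
\begin{equation}\label{eq:example}
\begin{array}{|c|c|c|c|c|}\hline
&\text{Server 1}&\text{Server 2}&\text{Server 3}&\text{Server 4}\\\hline
\text{Storage}&W_1,W_2,W_3&W_1,W_2,W_4&W_1,W_2,W_5&W_3,W_4,W_5\\\hline
\text{Symbols sent}&1&1&1&2\\\hline
\end{array}
\end{equation}
The holders of any message send $3$ of the $5$ symbols. We will see that this suffices for rate $3/5$, which is the capacity. The gain comes from the choice of unequal answer sizes, and the question is how far such choices can be pushed.

Our contribution is as follows. Theorem \ref{thm:exact} reduces the capacity to the choice of storage sets and answer sizes. Theorem \ref{thm:main}, the main result, solves this optimization up to a small change in the number of servers: the capacity is $M/K$ rounded down to a fraction whose height is limited by the largest determinant of a binary matrix. In particular, we determine how fast the one-symbol gap in download cost left by (\ref{eq:sun}) closes as servers are added. With $n$ spare servers, the worst-case gap is about $(n/4)^{-n/2}$, while the schemes of \cite{Sun} leave at least $1/(n+1)$.

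The closest mathematical work concerns denominators in binary linear systems. Alon and V\~u \cite{AV} showed that systems of order $n$ can have denominators as large as $n^{(1/2+o(1))n}$. The recent paper \cite{Den} realizes any prescribed denominator in a nonnegative solution at order $t+O(t^{0.525})$, where $t$ is the order forced by Hadamard's inequality. Three devices that we use appear there: encoding an integer row by logarithmically many binary rows (credited there to Shitov), shortening a representation by rounding against a kernel basis, and complementing columns to remove signs (see also \cite{AV}). PID needs more than a prescribed denominator. We must prescribe a whole fraction, and place exactly $K$ messages within the storage limit, where $K$ is unrelated to that fraction and there may be almost no slack.

\medskip
{\it Notation: We write $[i:j]=\{i,\dots,j\}$. Binary means having entries in $\{0,1\}$. The all-one vector is $\one$, the indicator vector of a set $\mathcal S$ is $\one_{\mathcal S}$, and $x(\mathcal S)=\sum_{j\in\mathcal S}x_j$. For $z\in\ZZ^s$, we put $z^\perp=\{r\in\ZZ^s:r\cdot z=0\}$. Logarithms are natural unless a base is shown, and all implied constants are absolute.}

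\section{Problem Statement}
We use the model of \cite{Sun}, with $1\le M<K$. The messages $W_1,\dots,W_K$ are independent and uniform on $\mathbb F_p^L$. Each of the $N$ servers stores $M$ whole messages. All servers know a random variable $Z$ that is independent of the messages.

To deliver $W_k$, Server $j$ sends an answer $A_j^{[k]}$ of $D_j$ symbols, computed from $Z$ and the messages it stores. With $A^{[k]}=(A_1^{[k]},\dots,A_N^{[k]})$, we require that
\begin{align*}
&\text{[Correctness]}&&H(W_k\mid A^{[k]})=0\text{ for all }k,\\
&\text{[Privacy]}&&\text{the distribution of }(A^{[k]},W_k)\text{ does not depend on }k.
\end{align*}
The rate is $L/\sum_jD_j$. The capacity $C=C(K,M,N)$ is its supremum over all choices of storage and all schemes, and is $0$ if there is no scheme. It is nondecreasing in $N$.

\section{Results}
A \emph{design} consists of sets $\mathcal P_1,\dots,\mathcal P_K\subset[1:N]$ and a nonzero vector of weights $x\in\mathbb R_{\ge0}^N$, such that every server has load at most $M$. Here the \emph{load} of Server $j$ is the number of $k$ with $j\in\mathcal P_k$. The \emph{ratio} of the design is $\min_kx(\mathcal P_k)/x([1:N])$.

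\begin{theorem}\label{thm:exact}
For all $K,M,N$, the PID capacity is the largest ratio of a design.
\end{theorem}

The proof, in Section \ref{sec:exact}, is a short extension of arguments in \cite{Sun}. It gives a closed form for the first open value of $N$.

\begin{corollary}
If $N=\lceil K/M\rceil+1$, then $C=2/\lceil 2K/M\rceil$.
\end{corollary}

\begin{proof}
If $\lceil2K/M\rceil$ is even, this rate is achievable by (\ref{eq:sun}). If it equals $2i+1$, then $N=i+2$. Give $i-1$ servers weight $2$ and $M$ messages of their own. Give the other three weight $1$, and spread the remaining $K'\le3M/2$ messages as evenly as possible over their three pairs. Their loads are at most $\lceil2K'/3\rceil\le M$, and the ratio is $2/(2i+1)$.

For the converse it suffices, by (\ref{eq:sun}), to show that $2/C$ is an integer. For optimal sets, $1/C$ is the least total weight with all $x(\mathcal P_k)\ge1$. Suppose that $f$ servers occur as singletons $\mathcal P_k$. Then $1/C=f+\tau$, where $\tau$ is the same minimum for the sets that avoid these servers. Those sets have size at least $2$, so $\tau\le(N-f)/2$. Hence $(N-f)/2\le N-1/C<2$, that is, $N-f\le3$. It follows that $\tau\in\{0,1,3/2\}$.
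\end{proof}

To describe the general case, put
\[
m=\min(M,K-M),\qquad q=\lfloor K/m\rfloor,\qquad n=N-q .
\]
We call $n$ the number of \emph{spare servers}.

\medskip
{\it Remark: The range $n\le0$ is elementary. If $M\le K/2$, the messages cannot all be stored unless $N=K/M$. If $M>K/2$, then
\begin{equation}\label{eq:few}
C=1-1/N\qquad(N\le q).
\end{equation}
Indeed, the heaviest server misses some message. Equality is attained by equal weights, with the servers missing disjoint blocks of $m$ messages.}
\medskip

The \emph{height} of a reduced fraction $b/a\in(0,1)$ is $\min(b,a-b)$. For $\alpha\in(0,1)$ and $Q\ge1$, let
\[
\lfloor\alpha\rfloor_Q=\text{the largest fraction in $(0,\alpha]$ of height at most }Q.
\]
It exists because such fractions accumulate only at $0$. Let $\Delta(h)$ be the largest absolute determinant of an $h\times h$ binary matrix.

\begin{theorem}\label{thm:main}
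There are absolute constants $c,n_0$ such that, for all $K,M,N$ with $n\ge n_0$,
\[
\Big\lfloor\frac MK\Big\rfloor_{Q_-}\le C\le\Big\lfloor\frac MK\Big\rfloor_{Q_+},
\]
where
\[
Q_-=\Delta\big(n-\lceil c\log^3n\rceil\big),\qquad Q_+=\min\big\{\Delta(N),\,(n/4)^{n/2}e^{3\sqrt n}\big\}.
\]
The upper bound holds for all $n\ge4$.
\end{theorem}

The proof is in Section \ref{sec:main}. To compare $Q_-$ and $Q_+$, we recall some facts about $\Delta$. Block diagonal matrices and Laplace expansion give
\begin{equation}\label{eq:delta}
\Delta(h)\le\Delta(h+1)\le(h+1)\Delta(h),\qquad\Delta(h+3)\ge2\Delta(h).
\end{equation}
Hadamard's inequality gives $\Delta(h)\le(h+1)^{(h+1)/2}2^{-h}$, with equality if there is a Hadamard matrix of order $h+1$. By Craigen \cite{Cr}, there is a constant $c_0$ such that a Hadamard matrix of order $2^ij$ exists whenever $i\ge\frac23\log_2j+c_0$. So there is a Hadamard order within $O(h^{2/5})$ below $h$, and
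\begin{equation}\label{eq:had}
\Delta(h)=(h/4)^{h/2}e^{O(h^{2/5}\log h)}.
\end{equation}
Therefore both $Q_-$ and $Q_+$ equal $(n/4)^{n/2}e^{O(\sqrt n)}$. Moreover, the converse for $N$ servers becomes achievable after adding
\[
O(\log^3n)+\min\{q,\,O(\sqrt n/\log n)\}
\]
servers. The next corollary sharpens the one-symbol gap of (\ref{eq:sun}).

\begin{corollary}\label{cor:gap}
For $n\ge n_0$,
\[
\frac1{\Delta(n+2)}\le\sup_{K>M\ge1}\Big(\frac1{C(K,M,q+n)}-\frac KM\Big)\le\frac1{\Delta(n-\lceil c\log^3n\rceil)} .
\]
In particular, the supremum is $(n/4)^{-n/2}e^{O(n^{2/5}\log n)}$.
\end{corollary}

\begin{proof}
The fraction $Q_-/\lceil Q_-K/M\rceil$ is at most $M/K$ and has height at most $Q_-$. Hence $1/C\le K/M+1/Q_-$. Next let $K=2M+1$ with $M\ge2$, so that $q=2$. Then $\lfloor M/K\rfloor_{Q_+}=b/a$ with $b\le\Delta(n+2)$ and $a\ge2b+1$. Thus $1/C-K/M\ge1/\Delta(n+2)-1/M$, and we let $M\to\infty$.
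\end{proof}

For the same pairs $(2M+1,M)$, the download costs of the schemes in \cite{Sun} have denominators at most $n+1$. Their worst-case gap is therefore at least $1/(n+1)$.

Theorem \ref{thm:main} also locates the end of the intermediate regime to within a small additive error.

\begin{corollary}
Let $N^*$ be the least $N$ with $C=M/K$, and let $t$ be the least integer with $\Delta(t)\ge m/\gcd(K,M)$. For large $t$,
\[
-\min\{q,\,O(\sqrt t/\log t)\}\le N^*-(q+t)\le O(\log^3t).
\]
\end{corollary}

\begin{proof}
The height of $M/K$ is $m/\gcd(K,M)$. For $n=t+\lceil2c\log^3t\rceil$ we have $Q_-\ge\Delta(t)$, which gives the upper bound. For $n=\max(4,N^*-q)$, the converse gives $Q_+>\Delta(t-1)$. When $t$ is large, this forces $n=N^*-q$ and $N^*\ge t$. By (\ref{eq:had}), it also forces $n\ge t-O(\sqrt t/\log t)$.
\end{proof}

For comparison, if $K>2M$ and $K/M\notin\ZZ$, condition (\ref{eq:sunN}) asks for more than $\Delta(t-1)$ spare servers.

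\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}
\subsection{Converse}
This step is Lemma 1 of \cite{Sun}. Let $\mathcal P_k$ be the set of servers that store $W_k$. Given $Z$ and the other messages, the answers from outside $\mathcal P_k$ are fixed. So, in $p$-ary units,
\[
L=I\big(W_k;A^{[k]}\mid Z,(W_i)_{i\ne k}\big)\le\sum_{j\in\mathcal P_k}D_j .
\]
The weights $x_j=D_j$ thus give a design whose ratio is at least the rate.

\subsection{Achievability}
We use the MDS coding idea of \cite{Sun} (see also \cite{VR}) with arbitrary answer sizes. For fixed sets, the best weights solve a rational linear program. So there is an optimal design with integer weights. Let $a=x([1:N])$ and $b=\min_kx(\mathcal P_k)$. We may assume $b\ge1$ and, by passing to an extension field, $p\ge a$.

Store $W_k\in\mathbb F_p^b$ at the servers in $\mathcal P_k$, and fill unused storage arbitrarily. Divide the coordinates of $\mathbb F_p^a$ among the servers, giving $x_j$ of them to Server $j$. Let $\mathbf G$ be a $b\times a$ Vandermonde matrix with distinct nodes, and let $Z$ be uniform on its kernel. Any $b$ columns of $\mathbf G$ are independent. Hence $\mathbf G$ has a right inverse $\mathbf F_k$ whose nonzero rows belong to servers in $\mathcal P_k$. Each server can then send its coordinates of
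\[
A^{[k]}=\mathbf F_kW_k+Z .
\]
For every $k$, this vector is uniform on $\mathbb F_p^a$ and $W_k=\mathbf GA^{[k]}$. The scheme is correct and private, with rate $b/a$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Converse: $C\le\lfloor M/K\rfloor_{Q_+}$}
Since $C\le M/K$, it suffices to bound the height of $C$. Hadamard's inequality gives a bound in terms of $N$. The first lemma gives one in terms of $n$, which may be far smaller.

\begin{lemma}\label{lem:det}
Let $\mathbf B$ be a nonsingular $r\times r$ binary matrix. Suppose that $\mathbf Bd=\one$ and $\mathbf B^Ty=\one$ with $d,y\ge0$, and let $\tau=\one\cdot d$. If $n\ge\max(4,r-\tau)$, then $|\det\mathbf B|\le(n/4)^{n/2}e^{3\sqrt n}$.
\end{lemma}

\begin{proof}
We have $\one\cdot y=y^T\mathbf Bd=\tau$. No row or column is zero, so $d_j,y_i\le1$. Put
\[
\xi=r-\tau,\qquad\sigma=\sqrt n/2\ge1,\qquad\alpha_i=(1-y_i)/\sigma,\qquad\beta_j=(1-d_j)/\sigma .
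\]
Both $\alpha$ and $\beta$ have sum $g=\xi/\sigma$. As $0\le\xi\le n$, we have $g\le2\sqrt n$ and $g^2\le4\xi$. Let $\rho_i=y_i+\alpha_i$ and $\gamma_j=d_j+\beta_j$, and define matrices $\mathbf X,\mathbf Y$ by
\[
X_{ij}=\sqrt{\rho_i\gamma_j}\,B_{ij},\qquad Y_{ij}=\frac{\alpha_i\beta_j}{2\sqrt{\rho_i\gamma_j}} .
\]
The weighted AM--GM inequality gives $\rho_i\ge\sigma^{-(1-y_i)}$ and $\gamma_j\ge\sigma^{-(1-d_j)}$. Hence
\begin{equation}\label{eq:scale}
|\det\mathbf B|\le\sigma^{\xi}|\det\mathbf X|\le(n/4)^{n/2}|\det\mathbf X| .
\end{equation}
Expanding the Frobenius norms, and using $\alpha^T\mathbf B\beta\le g^2$ and $\|\mathbf Y\|_F^2\le g^2/4\le\xi$, we get
\begin{align*}
\|\mathbf X\|_F^2&=\tau+2g+\alpha^T\mathbf B\beta\le r+2g+3n,\\
\|\mathbf X-\mathbf Y\|_F^2&=\tau+2g+\|\mathbf Y\|_F^2\le r+2g .
\end{align*}
Let $s_1\ge\dots\ge s_r$ be the singular values of $\mathbf X$. The rank of $\mathbf Y$ is at most one, so the Eckart--Young theorem gives $\sum_{i\ge2}s_i^2=r+2g-\delta$ with $\delta\ge0$. Then $s_1^2\le3n+\delta\le3ne^\delta$. Applying $s_i^2\le e^{s_i^2-1}$ for $i\ge2$ yields
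\[
(\det\mathbf X)^2\le3n\,e^{2g+1}\le9n\,e^{4\sqrt n}\le e^{6\sqrt n}.
\]
Now use (\ref{eq:scale}).
\end{proof}

The \emph{value} of a matrix $\mathbf P$ is $\max_x\min_k(\mathbf Px)_k$, where $x$ ranges over probability vectors.

\begin{lemma}\label{lem:value}
Let $\mathbf P$ be a binary matrix with $N$ rows or $N$ columns, and with value $\nu>0$. If $n\ge\max(4,N-1/\nu)$, then the numerator of $\nu$ is at most $\min\{\Delta(N),(n/4)^{n/2}e^{3\sqrt n}\}$.
\end{lemma}

\begin{proof}
We have $1/\nu=\min\{\one\cdot d:\mathbf Pd\ge\one,\ d\ge0\}$. Take a basis of this linear program that is both primal and dual feasible (compare \cite{SS}). It gives a nonsingular submatrix $\mathbf B$ of order at most $N$ with $\mathbf B^{-1}\one\ge0$, $(\mathbf B^T)^{-1}\one\ge0$ and $1/\nu=\one^T\mathbf B^{-1}\one$. So the numerator of $\nu$ divides $\det\mathbf B$, and Lemma \ref{lem:det} applies.
\end{proof}

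Let $n=N-q\ge4$. By Theorem \ref{thm:exact}, $C$ is the value of the $K\times N$ incidence matrix $\mathbf P$ of an optimal design. If $M\le K/2$, then $C>0$ and $1/C\ge K/M\ge q$, so the numerator of $C$ is at most $Q_+$. If $M>K/2$, the minimax theorem shows that $1-C$ is the value of the transposed complement of $\mathbf P$. By (\ref{eq:few}), $1/(1-C)\ge q$, so the numerator of $1-C$ is at most $Q_+$. In both cases $C$ has height at most $Q_+$, which proves the converse.

\subsection{Achievability: the core weights}
The construction uses a \emph{core} of about $h$ servers, whose weights can encode integers nearly as large as $\Delta(h)$, and two small \emph{banks} of servers, which fix the ratio. This subsection supplies the core weights. Throughout, $h$ is a sufficiently large integer.

Call $z\in\ZZ^s$ \emph{binary generated} if its entries have greatest common divisor $1$ and the lattice $z^\perp$ has a binary basis.

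Let $g=(g_1,\dots,g_s)$ be a sequence in an abelian group. A \emph{step} appends the element $-g(\mathcal S)$ for some $\mathcal S\subset[1:s]$. A basis of the integer relations among the old terms, together with $\one_{\mathcal S\cup\{s+1\}}$, is a basis of the relations among the new terms. Thus steps preserve the existence of a binary basis. The following encoding is a variant of the one in \cite{Den}.

\begin{lemma}\label{lem:horner}
If $r\in\ZZ^s$ and $\|r\|_\infty\le\lambda$, where $\lambda\ge2$, then $r\cdot g$ can be appended in $O(\log\lambda)$ steps. Every appended term has the form $r'\cdot g$ with $\|r'\|_\infty\le\lambda$.
\end{lemma}

\begin{proof}
Append $y=0$, and read the binary digits of the $|r_j|$ from the top. Each digit position calls for replacing $y$ by $y'=2y+g(\mathcal S^+)-g(\mathcal S^-)$, for some $\mathcal S^\pm\subset[1:s]$. This takes five steps, which append $-y$, $y$, $-g(\mathcal S^-)$, $-y'$ and $y'$.
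\end{proof}

\begin{lemma}\label{lem:large}
There is a binary generated vector $z^0$ of length between $h$ and $h+O(\log^2h)$ with $\|z^0\|_2\ge\Delta(h)e^{-O(\log^2h)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: small corank modulo every prime.} Let $\kappa=\lceil32\log h\rceil$. Start from an $h\times h$ binary matrix of absolute determinant $\Delta(h)$, and revise its rows in order. After $t$ revisions, we require that the matrix is nonsingular and that its first $t$ rows have rank at least $t-\kappa$ modulo every prime. Call a prime \emph{critical} if equality holds. Critical primes divide the determinant, which is at most $h^h$ in absolute value, so there are at most $h^2$ of them.

Let $\gamma$ be the cofactor vector of row $t+1$. Negate it if necessary, so that the sum $f$ of its positive entries is at least $\|\gamma\|_1/2$. Then $f$ is at least the current absolute determinant. As the new row, take the indicator of the positive entries and flip each bit independently with probability
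\[
\epsilon_t=\frac{4\log h}{h-t+\kappa}\le\frac18 .
\]
The new determinant is $\pm(f-X)$, where $X$ is the sum of $|\gamma_j|$ over the flipped positions. Since $\mathbb EX\le2\epsilon_tf$, we have $X\le4\epsilon_tf$ with probability at least $1/2$.

Modulo a critical prime, a vector in the span of the first $t$ rows is determined by a fixed set of $t-\kappa$ coordinates. So the new row lies in this span with probability at most $(1-\epsilon_t)^{h-t+\kappa}\le h^{-4}$ (this is Odlyzko's argument \cite{Od}). Hence some outcome has $X\le4\epsilon_tf$ and avoids all these spans, and it maintains our requirement. The final matrix $\mathbf B$ has corank at most $\kappa$ modulo every prime, and
\[
|\det\mathbf B|\ge\Delta(h)\prod_{t=0}^{h-1}(1-4\epsilon_t)\ge\Delta(h)e^{-O(\log^2h)} .
\]

\emph{Step 2: full rank modulo every prime.} Let $\kappa_p$ be the codimension of the column space modulo $p$, and let $\Psi=\sum_p(2^{\kappa_p}-1)\le h^22^\kappa$. A uniformly random binary column lies in that space with probability at most $2^{-\kappa_p}$. After it is appended, the expected value of each term of $\Psi$ is therefore at most half its old value. So we can append $O(\log h)$ binary columns, and at least one, to reach $\Psi=0$. The rows now form a binary basis of a lattice $\mathcal L\subset\ZZ^{s}$, where $s=h+O(\log h)$. The quotient $\ZZ^s/\mathcal L$ is torsion-free. By the Cauchy--Binet formula, the covolume of $\mathcal L$ is at least $|\det\mathbf B|$.

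\emph{Step 3: reduction to corank one.} We enlarge the lattice one vector at a time, keeping the quotient torsion-free. Identify the current quotient with the projection $\Lambda$ of $\ZZ^s$ onto the orthogonal complement of the current lattice. It is generated by vectors of length at most $1$.

Suppose that $\Lambda$ has rank at least $2$. Take a shortest nonzero $w_1\in\Lambda$ and one of these generators that is not parallel to $w_1$. The points of $\Lambda$ in their plane have a basis $w_1,w_2$, where $w_2$ is within distance $1$ of the line $\mathbb Rw_1$. The vectors $w_2+iw_1$, $i\in\ZZ$, are primitive in $\Lambda$. The shortest has length less than $2$, and consecutive lengths differ by at most $1$. So one of them has length in $[1,2]$.

Lift this vector to $r\in\ZZ^s$ and add $r$ to the basis. The quotient stays torsion-free, and the covolume does not decrease. By subtracting earlier basis vectors, we can make the Gram--Schmidt coefficients of $r$ at most $1/2$ in absolute value. All Gram--Schmidt vectors have length at most $\sqrt s$, so $\|r\|_2^2\le4+s^2/4\le s^2$.

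After $O(\log h)$ additions, the lattice is $w^\perp$ for some $w\in\ZZ^s$ with coprime entries. Its covolume is $\|w\|_2$, so $\|w\|_2\ge|\det\mathbf B|$.

\emph{Step 4: restoring a binary basis.} Let $g_1,\dots,g_s$ be the images of the unit vectors in $\ZZ^s/\mathcal L$. Their relation lattice is $\mathcal L$. By Lemma \ref{lem:horner}, append $r\cdot g$ for every $r$ added in Step 3, using $O(\log^2h)$ steps in all. Let $z^0$ be the image of the resulting sequence under the homomorphism $g_j\mapsto w_j$. The kernel $w^\perp/\mathcal L$ of this homomorphism is freely generated by the elements $r\cdot g$. Hence the binary basis of the relations in $\ZZ^s/\mathcal L$, together with the unit vectors at the positions of the $r\cdot g$, is a basis of $(z^0)^\perp$. Since $z^0$ extends $w$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:core}
There are numbers $V\ge\Delta(h)e^{-O(\log^2h)}$ and $1\le\Gamma\le e^{O(\log^3h)}$, depending only on $h$, with the following property. Any five integers in $[0,V]$ occur among the entries of some $z\in\ZZ^s$, with $s\le h+O(\log^2h)$, such that
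\begin{enumerate}
\item[(i)] $\sum_jz_j=0$ and $\|z\|_1\le h^2V$;
\item[(ii)] $z^\perp$ has a binary basis $r_1,\dots,r_{s-1}$, and every $E\in z^\perp$ is a sum of at most $\Gamma\|E\|_1$ vectors $\pm r_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z^0\in\ZZ^{s_0}$ from Lemma \ref{lem:large}, and let $V=\|z^0\|_2$. Each given integer $y$ equals $r\cdot z^0$ for some integer vector $r$. This vector is $yz^0/V^2$ plus a real combination of the binary basis of $(z^0)^\perp$. Subtracting the nearest integers from the coefficients makes $\|r\|_\infty\le s_0$.

Append the five integers by Lemma \ref{lem:horner}. This adds $O(\log h)$ entries, each of absolute value at most $s_0^{3/2}V$. Then append minus the sum of all entries. The result $z$ is binary generated and satisfies (i).

The maximal minors of a basis matrix of $z^\perp$ are the numbers $\pm z_j$. Delete a column with $|z_j|\ge V/\sqrt s$ from the binary basis matrix. By Cramer's rule and (\ref{eq:delta}), the entries of the inverse of the remaining matrix have absolute value at most
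\[
\sqrt s\,\Delta(s)/V\le\sqrt s\,s^{s-h}\Delta(h)/V\le e^{O(\log^3h)} .
\]
This gives (ii).
\end{proof}

\subsection{Achievability: placing the messages}
\begin{lemma}\label{lem:place}
There is a constant $c_1$ such that the following holds for all large $h$, with $\Theta(h)=e^{c_1\log^3h}$. Let $v=b/a\in[1/3,2/3]$, where $a,b$ are positive integers. If
\[
a\le\Delta(h)/\Theta(h),\qquad K\ge\Theta(h),\qquad v\le M/K,
\]
then there is a design of ratio $v$ with at most $h+c_1\log^3h$ servers.
\end{lemma}

The idea is to draw $K$ random sets, each of exactly the right weight, so that all loads are nearly right. The loads are then corrected by exchanges that preserve the weight of each set. The core ensures that every needed correction is a short sum of such exchanges.

\begin{proof}
\emph{Step 1: parameters.} We may lower $M$ to $\lceil vK\rceil$. Take $V,\Gamma$ from Lemma \ref{lem:core}, and set
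\[
I=\lceil\log_2(h^7\Gamma)\rceil,\qquad J=I+\lceil3\log_2h\rceil,\qquad T=24(2^{J+1}-1).
\]
Then $J=O(\log^3h)$. If $c_1$ is large enough, $K\ge2^{3I}$ and $a\le V/2^{I+1}$. Multiply $a$ and $b$ by a common integer so that $V/2^{I+2}<a\le V/2^{I+1}$. Define
\[
b_1=\lfloor Tv\rfloor-1,\qquad b_2=b_1+3,\qquad u_1=b_2a-Tb,\qquad u_2=Tb-b_1a .
\]
For $i=1,2$ we have $a\le u_i\le2a$ and $|b_i/T-v|\le2/T\le2^{-I}$. Also,
\begin{equation}\label{eq:mix}
Tu_1+Tu_2=3Ta,\qquad b_1u_1+b_2u_2=3Tb .
\end{equation}
Since $0\le Ma-Kb<a$, division with remainder gives
\begin{equation}\label{eq:slack}
3T(Ma-Kb)=t_12^Iu_1+t_0,\qquad0\le t_0<2^Iu_1,\qquad0\le t_1=O(h^3).
\end{equation}
Apply Lemma \ref{lem:core} to $u_1,u_2,2^Iu_1,2^Iu_2,t_0$, which all lie in $[0,V]$. We obtain $z$ and $r_1,\dots,r_{s-1}$.

\emph{Step 2: servers and weights.} The core consists of $s$ servers with weights $|z_j|$. Let $\mathcal H_0=\{j:z_j\ge0\}$. For $i\in[1:s-1]$, let $\mathcal H_i$ be the symmetric difference of $\mathcal H_0$ and the support of $r_i$. Because $\one\cdot z=r_i\cdot z=0$, each $\mathcal H_i$ has weight $\|z\|_1/2$, and so does its complement in the core.

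Bank $i\in\{1,2\}$ has $24$ \emph{slots} of weight $2^lu_i$ at each level $l\in[0:J]$. Every slot is a single \emph{plain} server, except for two \emph{special} slots at level $J$ of Bank 1. These are formed from the core and two \emph{padding} servers, each of weight
\[
2^Ju_1-\|z\|_1/2\ \ge\ h^3V/4-h^2V/2\ \ge\ 0 .
\]
Given an index $\iota\in[0:s-1]$, the first special slot is $\mathcal H_\iota$ with the first padding server. The second is the rest of the core with the second padding server.

There are $s+48(J+1)\le h+O(\log^3h)$ servers. By (\ref{eq:mix}), their weight vector $x$ has total $3Ta$.

\emph{Step 3: a random set of weight $3Tb$.} Fix a bank $i$, and let $\mu=24b_i/T\in[6,18]$. For $l\in[0:J+1]$, round $\mu(2^l-1)$ randomly to a neighboring member $Y_l$ of $b_i+2^l\ZZ$, preserving the mean. Then $|Y_l-\mu(2^l-1)|<2^l$, $Y_0=0$ and $Y_{J+1}=b_i$. The integers $X_l=(Y_{l+1}-Y_l)/2^l$ satisfy
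\[
\sum_{l=0}^J2^lX_l=b_i,\qquad\mathbb EX_l=\mu,\qquad|X_l-\mu|<3 .
\]
Given these numbers, choose $X_l$ of the $24$ slots at level $l$ uniformly, independently over levels and banks. Choose $\iota$ uniformly and independently. Let $\mathcal P$ be the union of the chosen slots.

By (\ref{eq:mix}), we always have $x(\mathcal P)=3Tb$. Each server belongs to $\mathcal P$ with probability $b_1/T$ or $b_2/T$. Since $3<X_l<21$, an event that prescribes $\iota$, and prescribes for at most three slots whether they are chosen, has probability at least $\rho=24^{-3}/s$.

\emph{Step 4: moves.} A \emph{move} is one of the following vectors or its negative. Slots and servers stand for their indicator vectors, and the special slots are read with $\iota=0$.
\begin{enumerate}
\item[(a)] $\one_{\mathcal H_0}-\one_{\mathcal H_i}$, for $i\in[1:s-1]$.
\item[(b)] A slot minus another slot of the same level and bank.
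\item[(c)] A slot of level $l+1$ minus two distinct slots of level $l$ in the same bank.
\item[(d)] A plain server of level $0$ or $I$ minus a fixed server of the same weight in $\mathcal H_0$.
\end{enumerate}
The core servers in (d) exist by the choice of $z$. There are $O(h)$ moves, and all are orthogonal to $x$.

A move \emph{applies} to $\mathcal P$ if adding it to $\one_{\mathcal P}$ gives a binary vector. Every move applies with probability at least $\rho$. For (a), choose the first special slot but not the second, and take $\iota=i$ or $\iota=0$ according to the sign. For (b)--(d), take $\iota=0$ and prescribe the two or three slots involved.

We claim that if $\omega\ge2^I$, then
\begin{equation}\label{eq:moves}
\text{every integer vector $E$ with $E\cdot x=0$ and $\|E\|_1\le\omega$ is a sum of $O(h^4\Gamma\omega)$ moves.}
\end{equation}
We reduce $E$ to zero by subtracting moves. First clear the two padding coordinates by at most $\omega$ moves of type (b), exchanging special slots with plain ones. The norm is now $O(h\omega)$. With $O(h\omega)$ more moves of type (b), gather the plain coordinates of each level of each bank on one plain server.

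Two moves, of types (b) and (c), now suffice to \emph{merge} two units of the same sign at level $l$ into one at level $l+1$, or to \emph{split} a unit in the reverse way. For $l=0,\dots,I-1$ in turn, merge until the entry at level $l$ is $0$ or $\pm1$. Each merge lowers the norm, so there are $O(h\omega)$ merges. Split the units left below level $I$ down to level $0$, using fewer than $2^I\le\omega$ splits per bank. Split everything above level $I$ down to level $I$, using $O(2^{J-I}h\omega)=O(h^4\omega)$ splits. Each split raises the norm by at most $1$. Then transfer levels $0$ and $I$ to the core by $O(h^4\omega)$ moves of type (d).

What remains is a vector on the core, of norm $O(h^4\omega)$, that is orthogonal to $(|z_j|)_j$. Changing signs outside $\mathcal H_0$ carries it into $z^\perp$, and carries $\one_{\mathcal H_0}-\one_{\mathcal H_i}$ to $r_i$. So Lemma \ref{lem:core}(ii) proves (\ref{eq:moves}).

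\emph{Step 5: correcting the loads.} Define a target load vector $\ell\le M\one$ as follows. It is $M-t_1$ at one server of weight $2^Iu_1$, it is $M-1$ at one server of weight $t_0$, and it is $M$ elsewhere. By (\ref{eq:slack}),
\[
\ell\cdot x=3TbK,\qquad\|\ell-vK\one\|_\infty=O(h^3)\le2^{-I}K .
\]
Draw independent copies $\mathcal P_1,\dots,\mathcal P_K$ of $\mathcal P$. Consider the load of each server and, for each move, the number of sets to which it applies. By Hoeffding's inequality, each of these $O(h)$ counts differs from its mean by more than $2^{-I}K$ with probability at most $2\exp(-2\cdot4^{-I}K)\le2\exp(-2^{I+1})$. Fix an outcome in which none does. Then every move applies to at least $\rho K/2$ of the sets.

Let $E=\ell-\sum_k\one_{\mathcal P_k}$. We have $E\cdot x=0$ and $\|E\|_\infty\le3\cdot2^{-I}K$. By (\ref{eq:moves}) with $\omega=6h2^{-I}K$, the vector $E$ is a sum of
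\[
O(h^5\Gamma2^{-I}K)=O(K/h^2)
\]
moves. For large $h$, this is fewer than $\rho K/2$. So we can apply these moves one after another, each to a set that has not yet been changed. The loads become exactly $\ell$, and every set still has weight $3Tb$ out of a total of $3Ta$.
\end{proof}

\subsection{Achievability: $C\ge\lfloor M/K\rfloor_{Q_-}$ for arbitrary $K,M$}
We first show that, for suitable $c$ and $n\ge n_0$,
\begin{equation}\label{eq:middle}
\tfrac13\le\tfrac ba\le\tfrac MK\le\tfrac23\ \text{ and }\ a\le3Q_-\quad\Longrightarrow\quad C(K,M,n)\ge\tfrac ba .
\end{equation}
Let $h=n-\lceil c_1\log^3n\rceil$. By (\ref{eq:delta}), $3Q_-\le\Delta(h)/\Theta(h)$ if $c$ is large enough. So Lemma \ref{lem:place} and Theorem \ref{thm:exact} prove (\ref{eq:middle}) when $K\ge\Theta(h)$.

If $K<\Theta(h)$, we can achieve $M/K$ itself. Put $h'=\lceil6\log_2K\rceil$, so that $\Delta(h')\ge K^2/2$. If $K$ exceeds an absolute constant $K_0$, then $\Theta(h')\le K/2$, and Lemma \ref{lem:place} applies with $h'$ and $v=M/K$. It uses $O(\log K)=O(\log^3n)$ servers, which is at most $n$. If $K\le K_0$, use $K$ servers of equal weight and the $K$ cyclic intervals of length $M$, taking $n_0\ge K_0$. This proves (\ref{eq:middle}).

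Now let $K,M$ be arbitrary. Write $\lfloor M/K\rfloor_{Q_-}=b/a$ in lowest terms, and let $K'=K-(q-2)m$, so that $2\le K'/m<3$.

\emph{Case $M\le K/2$.} Here $m=M$ and $b\le Q_-$. Since $1/(q+1)$ has height $1$, we have $K/M\le a/b\le q+1$. So $a'=a-(q-2)b$ satisfies $K'/M\le a'/b\le3$. By (\ref{eq:middle}), there is a design for $(K',M,n)$ with total weight $a'$ in which every set has weight at least $b$. Add $q-2$ servers of weight $b$, each storing $M$ new messages. The result has $K$ messages and ratio at least $b/a$.

\emph{Case $M>K/2$.} Here $m=K-M$. Since $1-1/q$ has height $1$, we have $b/a\ge1-1/q\ge1/2$. So $d=a-b$ satisfies $d\le Q_-$ and $q\le a/d\le K/m$. Then $a'=a-(q-2)d$ satisfies $2\le a'/d\le K'/m$. By (\ref{eq:middle}), there is a design for $(K',K'-m,n)$ with total weight $a'$ in which every set misses weight at most $d$.

Add a server of weight $d$ that stores all existing messages. Then add $m$ new messages, stored at every server except the new one. Every server still misses at least $m$ messages, and every set still misses weight at most $d$. After $q-2$ such rounds there are $K$ messages, the loads are at most $M$, and the ratio is at least $(a-d)/a=b/a$.

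Both cases use $n+q-2\le N$ servers, so Theorem \ref{thm:main} is proved. \qed

\section{Discussion}
In the intermediate regime, the PID capacity is determined by how well $M/K$ can be approximated from below, and the number of spare servers sets the allowed height through the maximal determinant. The schemes of \cite{Sun} are optimal for $N\le\lceil K/M\rceil+1$. By (\ref{eq:example}), they can be suboptimal with one more server.

We have not obtained a closed form for every $(K,M,N)$. Theorem \ref{thm:exact} is exact but involves a finite search, while Theorem \ref{thm:main} is asymptotic in $n$, with constants that we have not optimized. Two questions remain. The first is whether the $O(\log^3n)$ additional servers in the construction can be reduced to a constant number. The second is whether the factor $e^{O(\sqrt n)}$ in the converse reflects a real gain when $M/K$ is close to $0$ or $1$.

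\end{document}
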